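\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\E}{\mathcal E}
\newcommand{\NN}{\mathcal N}
\newcommand{\SSS}{\mathcal S}
\newcommand{\HH}{\mathbf H}
\newcommand{\Hh}{\dot H^{1/2}}
\newcommand{\norm}[2]{\|#1\|_{#2}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of global well-posedness and scattering for the
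planar mass-critical NLS and for Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of two theorems. The first, due to
Dodson~\cite{Dodson}, is global well-posedness and scattering in
$L^2(\R^2)$ for the defocusing cubic Schr\"odinger equation. The second
is Wang's extension~\cite{Wang} to Hamiltonian systems with a
nonnegative quartic potential. As in~\cite{Wang}, the main point is that
a modified energy is almost conserved on time intervals of any length.
We obtain this by controlling one quantity: a weighted supremum of the
$L^2_t\Hh_x$ norms of products of two Littlewood--Paley pieces of the
solution. A virial identity, together with a cancellation due to the
Hermitian structure of the nonlinearity, shows that the square of this
quantity obeys a linear inequality with a small coefficient. The a
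priori estimate involves no Strichartz estimate, Duhamel formula,
subdivision of time or compactness argument.
\end{abstract}

\tableofcontents

\section{Introduction and statement of the main results}

\subsection{The cubic equation on the plane}
This paper concerns the Cauchy problem
\begin{equation}\label{eq:nls}
 \ii\partial_tu+\Delta u=|u|^2u,\qquad u(0)=u_0,\qquad (t,x)\in\R\times\R^2 .
\end{equation}
The conserved norm $\norm{u(t)}{L^2}$ is unchanged by the symmetry
\begin{equation}\label{eq:scaling}
 u_\lambda(t,x):=\lambda^{-1}u(t/\lambda^2,x/\lambda),\qquad\lambda>0,
\end{equation}
so the local theory does not bound the existence time in terms of it.
For an interval $J$ and $s\ge0$, put
\[
 Z^s(J):=C(J;H^s)\cap L^\infty(J;H^s)\cap L^4(J;W^{s,4}).
\]
A \emph{solution} on an interval $I$ is a function that lies in $Z^0(J)$
for each compact $J\subset I$ and satisfies the equation in the sense of
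distributions, or equivalently in Duhamel form.

\begin{theorem}[The scalar equation]\label{thm:scalar}
Each $u_0\in L^2(\R^2)$ gives rise to exactly one solution $u$ of
\eqref{eq:nls} on $\R$. The map $u_0\mapsto u$ is continuous from $L^2$
to $Z^0(\R)$, and there is a unique pair $u_\pm\in L^2$ with
$\norm{u(t)-e^{\ii t\Delta}u_\pm}{L^2}\to0$ as $t\to\pm\infty$.
\end{theorem}

\subsection{Hamiltonian systems}
The proof is no longer for systems than for one equation, so we work in
the setting of~\cite{Wang} throughout. Fix $m\ge1$ and a real-valued
polynomial $W$ on $\C^m$ that is homogeneous of degree two in $z$ and of
degree two in $\bar z$. With $F_j:=\partial_{\bar z_j}W$, the equation
for $u\colon\R\times\R^2\to\C^m$ is
\begin{equation}\label{eq:system}
 \ii\partial_tu+\Delta u=F(u),\qquad u(0)=u_0 .
\end{equation}

\begin{theorem}[Systems with a nonnegative potential]\label{thm:main}
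Suppose that $W\ge0$, and let $s\ge0$. Each $u_0\in H^s(\R^2;\C^m)$
gives rise to exactly one solution $u$ of \eqref{eq:system} on $\R$.
The map $u_0\mapsto u$ is continuous from $H^s$ to $Z^s(\R)$, and there
is a unique pair $u_\pm\in H^s$ with
\[
 \norm{u(t)-e^{\ii t\Delta}u_\pm}{H^s}\longrightarrow0\qquad(t\to\pm\infty).
\]
\end{theorem}

Theorem~\ref{thm:scalar} is the case $m=1$, $W=\frac12|z|^4$, $s=0$.
The choice $W=\frac12\sum\beta_{jk}|z_j|^2|z_k|^2$ covers every
symmetric copositive coupling matrix $\beta$.

\begin{remark}
Theorem~\ref{thm:main} is \cite[Theorem 1.5]{Wang}, and it contains
Theorems 1.1 and 1.2 of that paper. The blow-up examples
in~\cite{Wang} are separate results and are not treated here. As
in~\cite{Wang}, the argument does not directly bound
$\norm u{L^4(\R\times\R^2)}$ in terms of the mass alone. For
\eqref{eq:nls} such a bound is proved in~\cite{Dodson}.
\end{remark}

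\subsection{Earlier results and what is new here}
The local theory is due to Cazenave--Weissler~\cite{CW}. Global
solutions of \eqref{eq:nls} below the energy space were obtained by
Bourgain~\cite{Bourgain} and by the $I$-method of
Colliander--Keel--Staffilani--Takaoka--Tao~\cite{CKSTT}.
Killip--Tao--Visan~\cite{KTV} treated radial $L^2$ data. Particular
systems were studied by Ma--Song--Zhao~\cite{MSZ} and
Yang--Zhao~\cite{YZ}.

We know of two earlier proofs of Theorem~\ref{thm:scalar}.
Dodson~\cite{Dodson} reduces to almost periodic solutions by
concentration compactness. He excludes these by long-time Strichartz
estimates and a frequency-localized interaction Morawetz inequality.
Wang~\cite{Wang} gives a direct proof, which is the closest to ours. It
bootstraps three quantities: a modified energy, the $L^4_{t,x}$ norm of
the high frequencies, and the $L^2_{t,x}$ norm of a high--low product.
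Improving the last two requires
\begin{itemize}
\item virial estimates against free and forced test waves
 \cite[Lemmas 3.5 and 5.1]{Wang};
\item Duhamel estimates from the Christ--Kiselev lemma
 \cite[Section 3.3]{Wang};
\item the iteration of a Duhamel operator \cite[Proposition 4.3]{Wang};
\item a count of time intervals at two frequency radii
 \cite[Lemma 4.6 and Proposition 4.7]{Wang}.
\end{itemize}
Related arguments for mass-supercritical equations appear
in~\cite{SZ,Wang2}.

Our contribution is to show that the $L^4_{t,x}$ norm is not needed in
the a priori estimate, and with it we discard all four steps. Every
error term is bounded by the same bilinear norms that the virial
identity controls.

Several ingredients are borrowed. From Wang~\cite{Wang} we take the
modified energy (in a slightly altered form), the plan of proving its
almost conservation uniformly in time, and the use of the sign of $W$ in
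the virial identity for the truncated solution. The final passage
through scaling and the pseudoconformal transformation also follows
\cite{Wang}; see \cite{TaoPC} as well. The virial identity is that of
Planchon--Vega~\cite[Theorems 2.1--2.3]{PV}. It descends from the
interaction Morawetz inequality~\cite{CKSTT3}, and the resulting
$L^2_t\Hh_x$ bound for $|u|^2$ was found independently by
Colliander--Grillakis--Tzirakis~\cite{CGT}. Dodson already used this
identity to prove bilinear estimates for the nonlinear solution. The
scheme of closing translation-uniform bilinear bounds for dyadic pieces
through their local conservation laws, with a cancellation for balanced
interactions, was developed by Ifrim--Tataru~\cite{IT1,IT2} for small
data. Finally, expressing a frequency flux through spatial increments,
as in \eqref{eq:increment}, is familiar from
Constantin--E--Titi~\cite{CET}.

\subsection{Road map of the proof}
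Fix a large frequency $N$. As long as the modified energy $\E_N$ is
bounded, the dyadic pieces of $u$ satisfy
$\norm{u_H}{L^2}\lesssim c_H:=1/\min(H,N)$. Let $X$ be the best constant
in the estimates
\[
 \norm{u_H\otimes\overline{u_L(\cdot-y)}}{L^2_t\Hh_x}\le X\,L^{1/2}c_Hc_L,
 \qquad H\ge L,\quad y\in\R^2 .
\]
The variation of $\E_N$ is $O(X^2/N)$, so we need to bound $X$.

The virial identity would give $X\lesssim1$ if the mass and momentum
laws of $u_H$ had no source terms. The source terms are quartic, and
they are tested against weights that act boundedly on $\Hh$. It is
therefore enough to factor each of them into two quadratic expressions,
one in $\dot H^{-1/2}$ and one in $\Hh$. There are two cases.

\emph{Unbalanced frequencies.} The four factors can be paired so that
one pair oscillates at the highest frequency. This converts its $\Hh$
norm into an $\dot H^{-1/2}$ norm.

\emph{Balanced frequencies.} We have $F(u)=V(u)u$ with $V(u)$ a
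Hermitian matrix. For this reason $V(u)$ enters the source terms only
through increments $V(u)(x-y')-V(u)(x-y)$, and an increment maps $\Hh$
to $\dot H^{-1/2}$. This replaces the $L^4_{t,x}$ estimate.

Summing these bounds shows that the frequencies $H>K$ contribute at most
a multiple of $X^2/K$ to $X^2$. For the frequencies $H\le K$ we use the
virial identity for $P_Nu$, where $W\ge0$ gives a favorable sign. The
result is
\[
 X^2\lesssim K^2+\Bigl(\frac1K+\frac{K^2}N\Bigr)X^2,
\]
and we choose first $K$ and then $N$ large.

\subsection{Organization of the proof}
Section~\ref{sec:tools} contains a multiplier lemma and the local
theory. Section~\ref{sec:energy} states the almost conservation law and
proves the virial estimate. The source terms are estimated in
Section~\ref{sec:source}, and the almost conservation law is proved in
Section~\ref{sec:closing}. Section~\ref{sec:global} deduces
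Theorem~\ref{thm:main}.

\medskip\noindent\textbf{Notation.}
\begin{itemize}
\item Translates are written $f^y(x):=f(x-y)$. The Fourier transform is
 unitary and acts in $x$ only.
\item For $z,w\in\C^m$ we set $z\cdot w:=\sum z_jw_j$, and
 $z\otimes\bar w$ is the matrix $(z_j\bar w_k)$.
\item The frequencies $H,H_i,L,N,R$ range over $1,2,4,\dots$.
\item A function is called \emph{smooth} on $J$ if it lies in
 $C^1(J;H^k)$ for all $k$.
\item Implicit constants may depend on $m$, $W$ and the cutoff $\chi$
 below.
\end{itemize}

\noindent\textbf{Disclosure.} This paper was written by an AI system and
has not been refereed.

\section{Analytic tools and the local theory}\label{sec:tools}

Let $\chi\in C_c^\infty(\R^2;[0,1])$ be radial, with $\chi(\xi)=1$ for
$|\xi|\le1$ and $\chi(\xi)=0$ for $|\xi|\ge2$. Define
\[
 P_R:=\chi(D/R),\qquad \Pi_1:=P_1,\qquad
 \Pi_H:=P_H-P_{H/2}\ \ (H\ge2),\qquad u_H:=\Pi_Hu .
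\]
The frequencies of $u_H$ satisfy $|\xi|\le2H$, and also $|\xi|\ge H/2$
when $H\ge2$. Moreover $P_Nu=\sum_{H\le N}u_H$.

Since $W$ is real, the matrix
$V_{jk}(z):=\frac12\partial_{\bar z_j}\partial_{z_k}W(z)$ is Hermitian.
Euler's identity and the chain rule give
\begin{equation}\label{eq:algebra}
 F(z)=V(z)z,\qquad \bar z\cdot F(z)=2W(z),\qquad
 \partial[W(f)]=2\re\bigl(\overline{F(f)}\cdot\partial f\bigr).
\end{equation}
The entries of $V(z)$ are linear combinations of the entries of
$z\otimes\bar z$. We write $V(z,w)$ for the same combinations of the
entries of $z\otimes\bar w$. In the scalar case $V(z,w)=z\bar w$.

\subsection{Multipliers on \texorpdfstring{$\Hh$}{H(1/2)}}
Besides Bernstein's inequalities we use the following classical facts on
$\R^2$; see \cite[Chapters 1 and 2]{BCD}. The first line consists of the
Sobolev, Hardy and Gagliardo--Nirenberg inequalities.
\begin{gather}
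 \norm h{L^4}+\norm{|x|^{-1/2}h}{L^2}\lesssim\norm h{\Hh},\qquad
 \norm h{L^4}^2\lesssim\norm h{L^2}\norm{\nabla h}{L^2},\label{eq:classical}\\
 \norm h{\Hh}^2=c\int_{\R^2}\norm{h^y-h}{L^2}^2\,\frac{\mathrm dy}{|y|^3}.
 \label{eq:gagliardo}
\end{gather}
For a bounded function $q$ on $\R^2$, define the translation-invariant
norm
\[
 \norm q*:=\norm q{L^\infty}
 +\sup\bigl\{\norm{qh}{\Hh}:h\in H^1,\ \norm h{\Hh}\le1\bigr\}.
\]
Put $\nu(x):=x/|x|$. The boundedness of $\nu$ on $\Hh$ is well known
from estimates for the Morawetz action; we include the short proof.

\begin{lemma}\label{lem:multiplier}
For $\rho\in L^1$ and $j=1,2$ we have
$\norm{\nu_j*\rho}*\lesssim\norm\rho{L^1}$. If $q$ has frequencies
$|\xi|\le4N$, then $\norm q*\lesssim N\norm q{L^2}$.
\end{lemma}

\begin{proof}
From $(qh)^y-qh=q^y(h^y-h)+(q^y-q)h$ and \eqref{eq:gagliardo},
\[
 \norm{qh}{\Hh}\lesssim\norm q{L^\infty}\norm h{\Hh}+\norm{\gamma_qh}{L^2},
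 \qquad \gamma_q(x)^2:=\int|q^y(x)-q(x)|^2\frac{\mathrm dy}{|y|^3}.
\]
Since $|\nu^y(x)-\nu(x)|\le2\min(1,|y|/|x|)$, we have
$\gamma_{\nu_j}(x)^2\lesssim|x|^{-1}$. Hardy's inequality gives
$\norm{\nu_j}*<\infty$, and the first claim follows by averaging over
translates.

In the second claim, Bernstein's inequalities give
$\norm q{L^\infty}\lesssim N\norm q{L^2}$ and
$\norm{q^y-q}{L^4}\lesssim\min(1,N|y|)N^{1/2}\norm q{L^2}$. Minkowski's
inequality then yields $\norm{\gamma_q}{L^4}\lesssim N\norm q{L^2}$. We
conclude by H\"older's and Sobolev's inequalities.
\end{proof}

Source terms on a time interval $J$ will be measured by
\[
 \norm w\NN:=\int_J\ \sup_{\norm q*\le1}
 \Bigl|\int_{\R^2}q(x)w(t,x)\dd x\Bigr|\dd t\ \le\ \norm w{L^1(J\times\R^2)}.
\]
For smooth $\Gamma$ and $\Gamma'$, pairing $\Gamma$ with $q\Gamma'$ gives
\begin{equation}\label{eq:duality}
 \norm{\Gamma\Gamma'}\NN\le
 \norm\Gamma{L^2(J;\dot H^{-1/2})}\norm{\Gamma'}{L^2(J;\Hh)} .
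\end{equation}

\subsection{Local solutions}
The material in this subsection is standard~\cite{CW}. Write
$S(t):=e^{\ii t\Delta}$. The Strichartz estimate \cite[Theorem 1.2]{KT}
states that, for any interval $J\ni t_0$,
\begin{equation}\label{eq:strichartz}
 \Bigl\|S(t-t_0)f-\ii\int_{t_0}^tS(t-\tau)G(\tau)\dd\tau\Bigr\|_{Z^s(J)}
 \lesssim\norm f{H^s}+\norm G{L^{4/3}(J;W^{s,4/3})}.
\end{equation}
The fractional Leibniz rule \cite[Theorem 1]{GO}, applied twice, gives
for $s\ge0$
\begin{equation}\label{eq:leibniz}
 \norm{h_1\bar h_2h_3}{W^{s,4/3}}\lesssim_s
 \sum_{i}\norm{h_i}{W^{s,4}}\prod_{j\ne i}\norm{h_j}{L^4}.
\end{equation}

\begin{lemma}\label{lem:local}
Let $J\ni0$ be an interval, possibly unbounded.
\begin{itemize}
\item[(a)] There is $\varepsilon_*>0$, independent of $J$, such that
 every $f\in L^2$ with
 $\norm{S(t)f}{L^4(J\times\R^2)}\le\varepsilon_*$ is the datum of a
 solution in $Z^0(J)$. Two solutions that agree at one time agree
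 wherever both are defined.
\item[(b)] Let $u\in L^4(J\times\R^2)$ be a solution with $u(0)\in H^s$.
 Then $u\in Z^s(J)$. Every $f$ close enough to $u(0)$ in $H^s$ is the
 datum of a solution $\widetilde u$ on $J$, and
 $\norm{\widetilde u-u}{Z^s(J)}\lesssim_{u,s}\norm{f-u(0)}{H^s}$.
\item[(c)] Solutions conserve the $L^2$ norm.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:strichartz} and H\"older's inequality, the Duhamel map
is a contraction on the ball of radius $2\varepsilon_*$ in
$L^4(J\times\R^2)$. The same difference estimate on short intervals
gives uniqueness.

(b) Cut $J$ into finitely many intervals $I$ with
$\norm u{L^4(I\times\R^2)}\le\eta$, where $\eta$ is small depending on
$s$. Let $t_0$ be the endpoint of $I$ nearest to $0$, taking $0$ as one
of the cut points, and suppose $u(t_0)\in H^s$. The free evolution of
$u(t_0)$ has $L^4$ norm at most $2\eta$ on $I$. By \eqref{eq:strichartz}
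and \eqref{eq:leibniz}, the Duhamel map preserves the set
\[
 \bigl\{v:\ \norm v{L^4(I\times\R^2)}\le4\eta,\ \
 \norm v{L^4(I;W^{s,4})}\le C\norm{u(t_0)}{H^s}\bigr\}.
\]
This set is closed in $L^4(I\times\R^2)$, and the map is a contraction
in that norm. Hence $u\in Z^s(I)$, and by induction $u\in Z^s(J)$.

Now refine the partition so that $\norm u{L^4(I;W^{s,4})}\le\eta$. On
the ball of radius $\eta$ in $L^4(I;W^{s,4})$, the map
$w\mapsto F(u+w)-F(u)$ has Lipschitz constant $O(\eta^2)$ into
$L^{4/3}(I;W^{s,4/3})$. We solve for $w=\widetilde u-u$ by contraction
on each $I$ in turn.

(c) For smooth solutions this follows because $\bar u\cdot F(u)$ is
real. By (b), on a compact interval $J$ every solution is a limit in
$Z^0(J)$ of the smooth solutions with data $P_Ru(0)$, $R\to\infty$.
\end{proof}

\section{The modified energy and a mass--momentum estimate}\label{sec:energy}

From now on $W\ge0$. For $f\in L^2$ define
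\begin{equation}\label{eq:energy}
 \E_N(f):=\norm{\nabla P_Nf}{L^2}^2+\int_{\R^2}W(P_Nf)\dd x
 +N^2\bigl(\norm f{L^2}^2-\norm{P_Nf}{L^2}^2\bigr).
\end{equation}
By Bernstein's inequality, $\E_N$ is continuous on $L^2$. Its quadratic
part has symbol $|\xi|^2\chi(\xi/N)^2+N^2(1-\chi(\xi/N)^2)$, which lies
between $\min(|\xi|,N)^2$ and $4\min(|\xi|,N)^2$. Using
\eqref{eq:classical} for the quartic part, we get
\begin{equation}\label{eq:coercive}
 \norm{\min(|\xi|,N)\widehat f\,}{L^2}^2\le\E_N(f)
 \lesssim\bigl(1+\norm f{L^2}^2\bigr)\norm{\min(|\xi|,N)\widehat f\,}{L^2}^2 .
\end{equation}

\subsection{Framework of the argument}
The heart of the paper is the following statement.

\begin{proposition}\label{prop:almost}
For each $M>0$ there are $N_0$ and $C_0$ with the following property.
Let $N\ge N_0$, and let $u$ solve \eqref{eq:system} on an interval
$I\ni0$, with $\norm{u(0)}{L^2}\le M$ and $\E_N(u(0))<1$. Then
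\[
 |\E_N(u(t))-\E_N(u(0))|\le C_0/N\le1\qquad\text{for all }t\in I .
\]
\end{proposition}

Until the end of Section~\ref{sec:closing}, $u$ is a smooth solution on
a compact interval $J$, and we assume
\begin{equation}\label{eq:standing}
 N\ge8,\qquad\norm{u(t)}{L^2}\le M,\qquad\E_N(u(t))\le2\qquad(t\in J).
\end{equation}
Implicit constants may now depend on $M$, but not on $N$, $J$ or $u$.
Set $U:=P_Nu$ and $c_H:=1/\min(H,N)$. By \eqref{eq:coercive} and
\eqref{eq:standing},
\begin{equation}\label{eq:sizes}
 \norm{U(t)}{H^1}\lesssim1,\qquad\norm{u_H(t)}{L^2}\lesssim c_H .
\end{equation}
For smooth $f,g$, define
\[
 B(f,g):=\sup_{y\in\R^2}\norm{f\otimes\overline{g^y}}{L^2(J;\Hh)} .
\]
This is symmetric in $f$ and $g$, and it is unchanged if either one is
translated. The quantity to be controlled is
\begin{equation}\label{eq:X}
 X:=\sup_{H\ge L}\frac{B(u_H,u_L)}{L^{1/2}c_Hc_L}.
\end{equation}
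It is finite, since $c_H\ge1/N$ and
$B(u_H,u_L)\lesssim|J|^{1/2}\norm u{L^\infty(J;H^2)}^2$.

\subsection{The mass--momentum estimate}
Let $\kappa\in\{0,1\}$, and let $f$ be smooth on $J$ with
\begin{equation}\label{eq:forced}
 (\ii\partial_t+\Delta)f=\kappa F(f)+G_f .
\end{equation}
For a multi-index $\alpha$, define the source term
\[
 \sigma^\alpha(f,G):=\bar f\cdot\partial^\alpha G-\bar G\cdot\partial^\alpha f .
\]
Put $\rho_f:=|f|^2$ and $p_f:=\im(\bar f\cdot\nabla f)$. Substituting
\eqref{eq:forced} and using \eqref{eq:algebra}, we obtain the local laws
\begin{gather}
 \partial_t\rho_f+2\operatorname{div}p_f=\im\sigma^0(f,G_f),\label{eq:mass}\\
 \partial_tp_{f,j}+\sum_{k=1}^2\partial_k
 \Bigl[2\re(\partial_j\bar f\cdot\partial_kf)-\tfrac12\partial_j\partial_k\rho_f\Bigr]
 +\kappa\,\partial_j[W(f)]=-\re\sigma^{e_j}(f,G_f).\label{eq:momentum}
\end{gather}
For $k=0,1$, we record the sizes of the densities and of their sources:
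\[
 a_k(f):=\sup_{t\in J}\norm{f(t)}{L^2}\norm{\nabla^kf(t)}{L^2},\qquad
 b_k(f):=\sum_{|\alpha|=k}\norm{\sigma^\alpha(f,G_f)}\NN .
\]

\begin{lemma}\label{lem:virial}
Let $f$ and $g$ be smooth and satisfy equations of the form
\eqref{eq:forced} with the same $\kappa$. Put
\[
 \mathcal A:=\sum_{k=0}^1\bigl[a_k(f)a_{1-k}(g)+a_k(f)b_{1-k}(g)+b_k(f)a_{1-k}(g)\bigr].
\]
Then $B(f,g)^2\lesssim\mathcal A$. If $f$ has frequencies $|\xi|\ge H/2$
and $g$ has frequencies $|\xi|\le2L$, where $8L\le H$, then
$B(f,g)^2\lesssim(L/H)\mathcal A$.
\end{lemma}

\begin{proof}
Translating $g$ does not change $\mathcal A$, so it suffices to estimate
$\norm{f\otimes\bar g}{L^2(J;\Hh)}$. All the densities below are
integrable together with their derivatives, which justifies the
integrations by parts.

\emph{The identity in one direction.} Fix $\omega\in\mathbb S^1$ and use
coordinates $x=r\omega+\eta\omega^\perp$. Define functions of $(t,r)$ by
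\[
 \mathsf m_f:=\int\rho_f\dd\eta,\qquad
 \mathsf p_f:=\int\omega\cdot p_f\dd\eta,\qquad
 \mathsf T_f:=\int\bigl(2|\partial_rf|^2+\kappa W(f)\bigr)\dd\eta
 -\tfrac12\partial_r^2\mathsf m_f,
\]
and likewise for $g$. Integrating \eqref{eq:mass} and
\eqref{eq:momentum} in $\eta$ shows that
$\partial_t\mathsf m+2\partial_r\mathsf p$ and
$\partial_t\mathsf p+\partial_r\mathsf T$ consist only of source terms.
Hence the functional
\[
 \mathcal M_\omega(t):=\iint\sgn(r-r')
 \bigl[\mathsf p_f(r)\mathsf m_g(r')-\mathsf m_f(r)\mathsf p_g(r')\bigr]\dd r\dd r'
\]
satisfies
\[
 \frac{\mathrm d\mathcal M_\omega}{\mathrm dt}
 =2\int\bigl(\mathsf T_f\mathsf m_g+\mathsf m_f\mathsf T_g
 -4\mathsf p_f\mathsf p_g\bigr)\dd r+\mathcal R_\omega,
\]
where $\mathcal R_\omega$ collects the source terms. Let
\[
 \Psi_\omega(t,r,\eta,\eta'):=
 \partial_r\bigl[f(t,r,\eta)\otimes\overline{g(t,r,\eta')}\bigr].
\]
Since $\int\bar f\cdot\partial_rf\dd\eta=\frac12\partial_r\mathsf m_f+\ii\mathsf p_f$,
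expanding the square gives
\[
 \iint|\Psi_\omega|^2\dd\eta\dd\eta'
 =\mathsf m_g\int|\partial_rf|^2\dd\eta+\mathsf m_f\int|\partial_rg|^2\dd\eta
 +\tfrac12\partial_r\mathsf m_f\,\partial_r\mathsf m_g-2\mathsf p_f\mathsf p_g .
\]
We integrate the terms containing $\partial_r^2\mathsf m$ by parts and
drop those containing $W\ge0$. The result is
\begin{equation}\label{eq:monotone}
 \frac{\mathrm d\mathcal M_\omega}{\mathrm dt}
 \ge4\iiint|\Psi_\omega|^2\dd\eta\dd\eta'\dd r+\mathcal R_\omega .
\end{equation}

\emph{Averaging over directions.} From
$\int_{\mathbb S^1}\sgn(\omega\cdot x)\,\omega\dd\omega=4\nu(x)$ we get
\[
 \int_{\mathbb S^1}\mathcal M_\omega\dd\omega
 =4\iint\nu(x-x')\cdot\bigl[p_f(x)\rho_g(x')-\rho_f(x)p_g(x')\bigr]\dd x\dd x',
\]
which is $O(a_1(f)a_0(g)+a_0(f)a_1(g))$. In the same way,
$\int_{\mathbb S^1}\mathcal R_\omega\dd\omega$ is the sum of
\[
 -4\sum_{j=1}^2\int\bigl[(\nu_j*\rho_g)\re\sigma^{e_j}(f,G_f)
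 +(\nu_j*p_{g,j})\im\sigma^0(f,G_f)\bigr]\dd x
\]
and the same expression with $f$ and $g$ exchanged. The two weights are
real, and Lemma~\ref{lem:multiplier} gives
$\norm{\nu_j*\rho_g}*\lesssim a_0(g)$ and
$\norm{\nu_j*p_{g,j}}*\lesssim a_1(g)$. Integrating \eqref{eq:monotone}
in $\omega$ and $t$, we therefore obtain
\begin{equation}\label{eq:bulk}
 \int_J\int_{\mathbb S^1}\iiint|\Psi_\omega|^2
 \dd\eta\dd\eta'\dd r\dd\omega\dd t\lesssim\mathcal A .
\end{equation}

\emph{Restriction to $\eta=\eta'$.} Put $h:=f\otimes\bar g$, so that
$\Psi_\omega(t,r,\eta,\eta)=\omega\cdot\nabla h$. For fixed $t$ and $r$,
each entry of $\Psi_\omega$ is the kernel of an operator of rank at most
two on $L^2(\R)$. The trace of such an operator is at most $\sqrt2$
times its Hilbert--Schmidt norm. Thus
\[
 \Bigl|\partial_r\int h\dd\eta\Bigr|^2\le2\iint|\Psi_\omega|^2\dd\eta\dd\eta' .
\]
The Fourier transform of $r\mapsto\int h\dd\eta$ is a constant multiple
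of $\lambda\mapsto\widehat h(\lambda\omega)$. So the left side,
integrated in $r$ and $\omega$, is a constant multiple of
\[
 \int_{\mathbb S^1}\int_\R\lambda^2|\widehat h(\lambda\omega)|^2\dd\lambda\dd\omega
 =2\norm h{\Hh}^2 .
\]
Together with \eqref{eq:bulk}, this proves the first assertion.

Under the hypotheses of the second assertion, $\Psi_\omega$ has
frequencies in $[-2L,2L]$ as a function of $\eta'$. Bernstein's
inequality in that variable gives
$|\omega\cdot\nabla h|^2\lesssim L\int|\Psi_\omega|^2\dd\eta'$. By
\eqref{eq:bulk},
$\norm{\nabla h}{L^2(J\times\R^2)}^2\lesssim L\mathcal A$. Since $h$ has
frequencies $|\xi|\ge H/4$, we have
$\norm h{\Hh}^2\le4H^{-1}\norm{\nabla h}{L^2}^2$, and the assertion
follows.
\end{proof}

\section{Estimates for the source terms}\label{sec:source}

Given $\HH=(H_1,H_2,H_3,H_4)$, let $H_1^*\ge H_2^*\ge H_3^*\ge H_4^*$ be
its entries in decreasing order. We call $\HH$ \emph{balanced} if
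$H_1^*\le16H_4^*$, and we put
\[
 \Omega(\HH):=\frac{(H_3^*H_4^*)^{1/2}}{H_1^*}\,c_{H_1}c_{H_2}c_{H_3}c_{H_4}.
\]
We shall show that, up to normalization, each dyadic part of a source
term has size $X^2\Omega(\HH)$. We begin with the two sums of these
numbers that will be needed.

\begin{lemma}\label{lem:sums}
For every $R\ge1$,
\begin{align}
 \sum_{H_2^*\ge R/100,\ H_4^*\le100R}\Omega(\HH)
 &\lesssim c_R^2\bigl(R^{-1}+N^{-2}\bigr),\label{eq:sum-two}\\
 \sum_{H_1^*\ge N/4,\ H_4^*\le100N}\Omega(\HH)&\lesssim N^{-2}.\label{eq:sum-one}
\end{align}
\end{lemma}

\begin{proof}
Let $\theta(R):=1+R^{1/2}/N$. Since $c_H\le H^{-1}+N^{-1}$ and $c_H$ is
nonincreasing,
\[
 \sum_{H\le100R}H^{1/2}c_H\lesssim\theta(R),\qquad
 \sum_{H\ge R}\frac{c_H}H\lesssim\frac{c_R}R .
\]
Fix $H_2^*=L$ and sum in the other three frequencies first. This bounds
the left side of \eqref{eq:sum-two} by a multiple of
\[
 \theta(R)\sum_{L\ge R/100}\frac{c_L^2\,\theta(L)}L
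 \lesssim\frac{c_R^2\,\theta(R)^2}R\lesssim c_R^2\bigl(R^{-1}+N^{-2}\bigr).
\]
Since $\theta(N)\le2$, it bounds the left side of \eqref{eq:sum-one} by
a multiple of
\[
 \sum_L\frac{c_L\,\theta(L)}{N\max(L,N)}
 \lesssim N^{-2}\sum_{L\le N}\frac1L+N^{-2}\sum_{L>N}\frac{\theta(L)}L
 \lesssim N^{-2}.\qedhere
\]
\end{proof}

\subsection{Unbalanced frequencies}
Here no structure of the nonlinearity is used.

\begin{lemma}\label{lem:unbalanced}
For $i=1,\dots,4$, let $h_i$ be a component of a translate of $u_{H_i}$.
If $\HH$ is not balanced, then
$\norm{h_1\bar h_2h_3\bar h_4}\NN\lesssim X^2\,\Omega(\HH)$.
\end{lemma}

\begin{proof}
The product can be written both as $(h_1\bar h_2)(h_3\bar h_4)$ and as
$(h_1\bar h_4)(h_3\bar h_2)$. At least one of these groupings separates
the two factors of highest frequency. Call its two pairs $\Gamma$ and
$\Gamma'$. By \eqref{eq:X},
\[
 \norm\Gamma{L^2(J;\Hh)}\norm{\Gamma'}{L^2(J;\Hh)}
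 \le X^2(H_3^*H_4^*)^{1/2}\prod_ic_{H_i}=X^2H_1^*\,\Omega(\HH).
\]
We claim that one of the pairs has frequencies $|\xi|\ge H_1^*/16$. If
the partner of $H_1^*$ is at most $H_1^*/8$, then this pair has
frequencies $|\xi|\ge H_1^*/4$. Otherwise, since $H_4^*\le H_1^*/32$,
the partner is $H_3^*$, and $H_3^*\ge H_1^*/4$. The other pair then
consists of $H_2^*\ge H_1^*/4\ge8H_4^*$ and $H_4^*$, so it has
frequencies $|\xi|\ge H_2^*/4\ge H_1^*/16$. This proves the claim.

The $\dot H^{-1/2}$ norm of that pair is at most $16/H_1^*$ times its
$\Hh$ norm. Now apply \eqref{eq:duality}.
\end{proof}

\subsection{Balanced frequencies and the cancellation}
Let $\Pi$ be $P_R$ or $\Pi_R$, let $\varphi$ be its real convolution
kernel, and let $|\alpha|\le2$. By scaling,
\begin{equation}\label{eq:kernel}
 \iint|\varphi(y)|\,|\partial^\alpha\varphi(y')|\,\bigl(1+R|y-y'|\bigr)\dd y\dd y'
 \lesssim R^{|\alpha|}.
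\end{equation}
For smooth $v_1,\dots,v_4$, write $V_{12}:=V(v_1,v_2)$ and define
\begin{equation}\label{eq:increment}
 \SSS_\Pi^\alpha(v_1,v_2,v_3,v_4):=\iint\varphi(y)\,\partial^\alpha\varphi(y')\;
 \overline{v_4^{\,y}}\cdot\bigl(V_{12}^{\,y'}-V_{12}^{\,y}\bigr)v_3^{\,y'}\dd y\dd y' .
\end{equation}
Carrying out the integrations, we find
\begin{equation}\label{eq:integrated}
 \SSS_\Pi^\alpha(v_1,v_2,v_3,v_4)
 =\overline{\Pi v_4}\cdot\partial^\alpha\Pi(V_{12}v_3)
 -\overline{\Pi(V_{12}^\dagger v_4)}\cdot\partial^\alpha\Pi v_3,
\end{equation}
where $\dagger$ denotes the conjugate transpose. Abbreviate
\[
 \SSS_\Pi^\alpha(v):=\SSS_\Pi^\alpha(v,v,v,v),\qquad
 \SSS_\Pi^\alpha[\HH]:=\SSS_\Pi^\alpha(u_{H_1},u_{H_2},u_{H_3},u_{H_4}).
\]
Because $V(v)$ is Hermitian and $V(v)v=F(v)$, formula
\eqref{eq:integrated} shows that
\begin{equation}\label{eq:source}
 \sigma^\alpha\bigl(\Pi v,\Pi F(v)\bigr)=\SSS_\Pi^\alpha(v).
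\end{equation}
This is the cancellation: the source terms see the potential $V(v)$ only
through its increments. Multilinearity gives
\begin{equation}\label{eq:expansion}
 \SSS_\Pi^\alpha(u)=\sum_\HH\SSS_\Pi^\alpha[\HH],\qquad
 \SSS_\Pi^\alpha(U)=\sum_{H_1^*\le N}\SSS_\Pi^\alpha[\HH].
\end{equation}
The first series converges absolutely in $L^1(J\times\R^2)$ since $u$ is
smooth.

\begin{lemma}\label{lem:source}
With $\Pi$ and $\alpha$ as above,
\begin{align}
 \norm{\SSS_\Pi^\alpha(v_1,v_2,v_3,v_4)}\NN
 &\lesssim R^{|\alpha|-1}B(v_1,v_2)B(v_3,v_4),\label{eq:null}\\
 \norm{\SSS_\Pi^\alpha[\HH]}\NN&\lesssim R^{|\alpha|}X^2\,\Omega(\HH).\label{eq:dyadic}
\end{align}
Moreover, $\SSS_\Pi^\alpha[\HH]$ vanishes unless $H_4^*\le4R$. If
$\Pi=\Pi_R$ with $R\ge2$, it also vanishes unless $H_2^*\ge R/12$.
\end{lemma}

\begin{proof}
By Plancherel's theorem,
$\norm{h^{y'}-h^y}{\dot H^{-1/2}}\le|y-y'|\,\norm h{\Hh}$. In
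\eqref{eq:increment}, apply \eqref{eq:duality} with $\Gamma$ an entry of
$V_{12}^{\,y'}-V_{12}^{\,y}$ and $\Gamma'$ an entry of
$v_3^{\,y'}\otimes\overline{v_4^{\,y}}$. Then \eqref{eq:kernel} gives
\eqref{eq:null}.

The vanishing statements are read off from \eqref{eq:integrated}. If
$H_4^*>4R$, then $\Pi u_{H_3}=\Pi u_{H_4}=0$. If $\Pi=\Pi_R$ with
$R\ge2$, then $\Pi$ annihilates the frequencies $|\xi|\le R/2$. So the
first term of \eqref{eq:integrated} vanishes unless $2H_4\ge R/2$ and
$6\max(H_1,H_2,H_3)\ge R/2$. The second term is treated in the same way,
with $H_3$ and $H_4$ exchanged.

It remains to prove \eqref{eq:dyadic} when $H_4^*\le4R$. If $\HH$ is not
balanced, apply Lemma~\ref{lem:unbalanced} separately to the two terms
in the integrand of \eqref{eq:increment}, and use \eqref{eq:kernel}. If
$\HH$ is balanced, then $H_1^*\le64R$ and
$\prod_ic_{H_i}\le16\,\Omega(\HH)$. In that case \eqref{eq:null} and
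\eqref{eq:X} give
\[
 \norm{\SSS_\Pi^\alpha[\HH]}\NN\lesssim R^{|\alpha|-1}X^2H_1^*\prod_ic_{H_i}
 \lesssim R^{|\alpha|}X^2\,\Omega(\HH).\qedhere
\]
\end{proof}

\section{Almost conservation on arbitrary time intervals}\label{sec:closing}

\subsection{The truncated solution}
The function $U=P_Nu$ satisfies
\begin{equation}\label{eq:U}
 (\ii\partial_t+\Delta)U=F(U)+G,\qquad G:=P_NF(u)-F(U).
\end{equation}
Both the virial estimate for $U$ and the conservation of $\E_N$ hold up
to errors that are small multiples of $X^2$.

\begin{lemma}\label{lem:truncated}
Under \eqref{eq:standing},
\begin{align}
 B(U,U)^2&\lesssim1+X^2/N,\label{eq:morawetz}\\
 \int_J\Bigl|\frac{\mathrm d}{\mathrm dt}\E_N(u(t))\Bigr|\dd t
 &\lesssim X^2/N.\label{eq:variation}
\end{align}
\end{lemma}

\begin{proof}
\emph{The source terms of $U$.} The operator $P_{8N}$ acts as the
identity on $U$ and on $F(U)$. So \eqref{eq:source} gives, for
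$|\alpha|\le2$,
\[
 \sigma^\alpha(U,G)=\SSS_{P_N}^\alpha(u)-\SSS_{P_{8N}}^\alpha(U).
\]
Expand both terms by \eqref{eq:expansion}. If $H_1^*\le N/8$, every
function to which $\Pi$ is applied in \eqref{eq:integrated} has
frequencies $|\xi|\le3N/4$. Hence
$\SSS_{P_N}^\alpha[\HH]=\SSS_{P_{8N}}^\alpha[\HH]$, and these terms
cancel. The nonzero terms that remain have $H_1^*\ge N/4$ and
$H_4^*\le32N$. By \eqref{eq:dyadic} and \eqref{eq:sum-one},
\begin{equation}\label{eq:U-weighted}
 \norm{\sigma^\alpha(U,G)}\NN\lesssim N^{|\alpha|-2}X^2 .
\end{equation}
For the weight $q=1$ there is a further gain. The integral over $\R^2$
of a remaining term vanishes unless its four frequencies can sum to
zero. This forces $H_1^*/2\le6H_2^*$, and so $H_2^*\ge N/48$. We may
then use \eqref{eq:sum-two} with $R=N$, which gives
\begin{equation}\label{eq:U-plain}
 \int_J\Bigl|\int_{\R^2}\sigma^\alpha(U,G)\dd x\Bigr|\dd t\lesssim N^{|\alpha|-3}X^2 .
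\end{equation}

\emph{Proof of \eqref{eq:morawetz}.} Apply Lemma~\ref{lem:virial} with
$f=g=U$, $\kappa=1$ and $G_f=G_g=G$. For $k=0,1$ we have
$a_k(U)\lesssim1$ by \eqref{eq:sizes}, and $b_k(U)\lesssim X^2/N$ by
\eqref{eq:U-weighted}.

\emph{Proof of \eqref{eq:variation}.} The mass of $u$ is conserved, and
$\partial_tU=-\ii(-\Delta U+F(U)+G)$. Since
$\int\bar U\cdot(-\Delta U+F(U))\dd x$ is real, differentiating
\eqref{eq:energy} gives
\[
 \frac{\mathrm d}{\mathrm dt}\E_N(u)
 =2\im\int\overline{(-\Delta-N^2)U}\cdot G\dd x
 +2\im\int\overline{F(U)}\cdot G\dd x .
\]
For $\alpha=0$ and $\alpha=2e_j$, integration by parts gives
$\int\sigma^\alpha(U,G)\dd x=2\ii\im\int\overline{\partial^\alpha U}\cdot G\dd x$.
By \eqref{eq:U-plain}, the first term therefore contributes $O(X^2/N)$
to \eqref{eq:variation}.

In the second term, write $\overline{F(U)}\cdot G=\bar U\cdot V(U)G$ and
regard $V(U)$ as a weight. Each entry $q$ of $V(U)$ has frequencies
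$|\xi|\le4N$. By \eqref{eq:classical}, \eqref{eq:sizes} and
Lemma~\ref{lem:multiplier},
\[
 \norm{q(t)}{L^2}\lesssim\norm{U(t)}{L^4}^2\lesssim1,\qquad\norm{q(t)}*\lesssim N .
\]
Expand $\bar U$ and the three inputs of $G$ into dyadic pieces, and
write $P_N$ as a convolution. As before, the terms of $G$ whose three
inputs all have index at most $N/8$ cancel. What remains is a sum over
$\HH$ with $H_1^*\ge N/4$ and $H_4^*\le N$. Each summand is a linear
combination of integrals $\int q\,h_1\bar h_2h_3\bar h_4\dd x$, averaged
over translations against measures of bounded mass, with $h_i$ as in
Lemma~\ref{lem:unbalanced}. We claim that
\[
 \int_J\Bigl|\int q\,h_1\bar h_2h_3\bar h_4\dd x\Bigr|\dd t\lesssim NX^2\,\Omega(\HH).
\]
If $\HH$ is not balanced, this follows from Lemma~\ref{lem:unbalanced}
and $\norm{q(t)}*\lesssim N$. If $\HH$ is balanced, then $H_1^*\le16N$.
By H\"older's and Sobolev's inequalities, the left side is then at most
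\[
 \norm q{L^\infty(J;L^2)}\norm{h_1\bar h_2}{L^2(J;L^4)}\norm{h_3\bar h_4}{L^2(J;L^4)}
 \lesssim X^2H_1^*\prod_ic_{H_i}\lesssim NX^2\,\Omega(\HH).
\]
This proves the claim. Summing by \eqref{eq:sum-one}, we find that the
second term also contributes $O(X^2/N)$.
\end{proof}

\subsection{The linear inequality for \texorpdfstring{$X^2$}{X squared}}

\begin{lemma}\label{lem:X}
If \eqref{eq:standing} holds and $N$ is large enough in terms of $M$,
then $X\lesssim1$.
\end{lemma}

\begin{proof}
The piece $u_H$ satisfies \eqref{eq:forced} with $\kappa=0$ and forcing
$\Pi_HF(u)$. By \eqref{eq:source}, its source terms are measured by
\[
 \Phi_H:=\sum_{|\alpha|\le1}H^{-|\alpha|}\norm{\SSS_{\Pi_H}^\alpha(u)}\NN .
\]
For $k=0,1$ we thus have $b_k(u_H)\le H^k\Phi_H$, and
$a_k(u_H)\lesssim H^kc_H^2$ by \eqref{eq:sizes}. For the pair
$(u_H,u_L)$ with $L\le H$, the quantity $\mathcal A$ of
Lemma~\ref{lem:virial} therefore satisfies
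\[
 \mathcal A\lesssim Hc_H^2c_L^2\Bigl(1+\frac{\Phi_H}{c_H^2}+\frac{\Phi_L}{c_L^2}\Bigr).
\]
We use the first assertion of that lemma when $L\ge H/4$ and the second
when $L\le H/8$. In both cases $B(u_H,u_L)^2\lesssim(L/H)\mathcal A$, so
\begin{equation}\label{eq:X-Phi}
 X^2\lesssim1+\sup_H\frac{\Phi_H}{c_H^2}.
\end{equation}

There are two bounds for $\Phi_H$. For $H\ge2$, Lemma~\ref{lem:source}
and \eqref{eq:sum-two} give
\begin{equation}\label{eq:Phi-high}
 \Phi_H\lesssim c_H^2\bigl(H^{-1}+N^{-2}\bigr)X^2 .
\end{equation}
For $1\le H\le N$, we use \eqref{eq:expansion} to write
\[
 \SSS_{\Pi_H}^\alpha(u)=\SSS_{\Pi_H}^\alpha(U)+\sum_{H_1^*>N}\SSS_{\Pi_H}^\alpha[\HH].
\]
The first term is estimated by \eqref{eq:null} and \eqref{eq:morawetz}.
The nonzero terms of the sum have $H_4^*\le4N$, and are estimated by
\eqref{eq:dyadic} and \eqref{eq:sum-one}. Hence
\begin{equation}\label{eq:Phi-low}
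 \Phi_H\lesssim H^{-1}B(U,U)^2+N^{-2}X^2\lesssim1+X^2/N .
\end{equation}

Let $1\le K\le N$. In \eqref{eq:X-Phi}, use \eqref{eq:Phi-high} for
$H>K$. For $H\le K$ use \eqref{eq:Phi-low} and $c_H^{-2}\le K^2$. We
obtain
\[
 X^2\le C\Bigl[K^2+\Bigl(\frac1K+\frac{K^2}N\Bigr)X^2\Bigr],
\]
where $C\ge1$ does not depend on $K$, $N$, $J$ or $u$. Take $K=4C$ and
$N\ge K^3$. The coefficient of $X^2$ on the right is then at most $1/2$.
Since $X$ is finite, $X^2\le2CK^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:almost}]
Suppose first that $u$ is smooth. Let $J\subset I$ be a compact interval
containing $0$ on which $\E_N(u(t))\le2$. By \eqref{eq:variation} and
Lemma~\ref{lem:X}, for $N\ge N_0$ we have
$|\E_N(u(t))-\E_N(u(0))|\le C_0/N$ on $J$, with $C_0$ independent of
$J$. Increase $N_0$ so that $N_0\ge C_0$. Then $\E_N(u(t))<2$ on $J$. By
continuity, $\E_N(u(t))$ never reaches $2$, so the estimate holds on all
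of $I$.

For a general solution, fix a compact interval $J\subset I$ containing
$0$. For large $R$, the datum $P_Ru(0)$ satisfies the hypotheses of the
proposition. By Lemma~\ref{lem:local}(b), the corresponding solutions
are smooth on $J$ and converge to $u$ in $C(J;L^2)$. The estimate passes
to the limit because $\E_N$ is continuous on $L^2$.
\end{proof}

\section{Global continuation and scattering}\label{sec:global}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Global existence.} Let $u_0\in L^2$, and fix $M>\norm{u_0}{L^2}$.
Suppose that $\norm f{L^2}\le M$ and $\E_N(f)\le2$. Then
$\norm{f-P_Nf}{L^2}\le\sqrt2/N$ by \eqref{eq:coercive}. Applying
\eqref{eq:strichartz} to $f-P_Nf$ and Bernstein's inequality to $P_Nf$,
we get
\[
 \norm{S(t)f}{L^4([-\delta,\delta]\times\R^2)}
 \lesssim N^{-1}+\delta^{1/4}N^{1/2}M .
\]
Fix $N\ge N_0$ large and then $\delta>0$ small, so that the left side is
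at most $\varepsilon_*$ for every such $f$.

The system is invariant under \eqref{eq:scaling}. By dominated
convergence, the rescaled datum $u_{0,\lambda}:=\lambda^{-1}u_0(\cdot/\lambda)$
satisfies
\[
 \norm{\min(|\xi|,N)\widehat{u_{0,\lambda}}}{L^2}
 =\norm{\min(|\xi|/\lambda,N)\widehat{u_0}}{L^2}\longrightarrow0
 \qquad(\lambda\to\infty).
\]
In view of \eqref{eq:coercive}, we may therefore assume that
$\E_N(u_0)<1$. Proposition~\ref{prop:almost} then gives
$\E_N(u(t))\le2$ as long as the solution exists. By
Lemma~\ref{lem:local}(a), the solution can be continued from any such
time by the fixed amount $\delta$ in both directions. It is therefore
global, and it is unique by the same lemma.

\emph{The global $L^4$ bound.} For $\tau\ne0$, define the
pseudoconformal transform
\[
 v(\tau,y):=|\tau|^{-1}e^{\ii|y|^2/(4\tau)}u(-1/\tau,y/\tau).
\]
This change of variables preserves the $L^2_x$ and $L^4_{t,x}$ norms, so
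$v\in Z^0(J)$ for each compact interval $J$ not containing $0$. In the
sense of distributions,
\[
 (\ii\partial_\tau+\Delta_y)v
 =|\tau|^{-3}e^{\ii|y|^2/(4\tau)}
 \bigl[(\ii\partial_t+\Delta)u\bigr](-1/\tau,y/\tau)=F(v),
\]
where we used $F(\zeta z)=|\zeta|^2\zeta F(z)$ for $\zeta\in\C$. Thus
$v$ is a solution on $(-\infty,0)$ and on $(0,\infty)$. On each
half-line it coincides with a global solution, by the first step and
uniqueness. Consequently
\[
 \int_{|t|\ge1}\int_{\R^2}|u|^4\dd x\dd t
 =\int_{0<|\tau|\le1}\int_{\R^2}|v|^4\dd y\dd\tau<\infty,
\]
and $u\in L^4(\R\times\R^2)$.

\emph{Regularity, continuity and scattering.} Now let $u_0\in H^s$ with
$s\ge0$. Lemma~\ref{lem:local}(b) with $J=\R$ shows that $u\in Z^s(\R)$
and that $u_0\mapsto u$ is continuous from $H^s$ to $Z^s(\R)$. For
$t_1<t_2$, Duhamel's formula, \eqref{eq:strichartz} and
\eqref{eq:leibniz} give
\[
 \norm{S(-t_2)u(t_2)-S(-t_1)u(t_1)}{H^s}
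 \lesssim_s\norm u{L^4([t_1,t_2];W^{s,4})}^3 .
\]
So $S(-t)u(t)$ has limits $u_\pm$ in $H^s$ as $t\to\pm\infty$. Since
$S(t)$ is unitary on $H^s$, these are the required scattering states,
and there are no others.
\end{proof}

\end{document}
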